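\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}

\title{Modular forms of every odd weight in $\phi^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Schnetz found graphs in $\phi^4$ theory whose point-counts over $\F_q$, $q=p^n$, are given modulo $pq^2$ by a modular form of weight 3. Finitely many further modular forms have been found since, most of them numerically. We show that there are infinitely many. For every odd $k\geq3$ we construct a planar primitive-divergent $\phi^4$ graph of vertex-width 4 whose point-count is given modulo $q^3$, for all $q$, by a newform of weight $k$ and level 8. We also obtain newforms of weights 4 and 6, and all their symmetric powers. The proofs use conformal four-point functions over finite fields and need no computer calculation.
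\end{abstract}
\maketitle

\section{Introduction}
We begin with the point-counting problem and the modular examples known so far, and then state our results.

\subsection{The $c_2$-invariant}
Let $G$ be a connected graph with $N_G$ edges and $h_G$ loops. Its graph polynomial is
$$\Psi_G=\sum_T\prod_{e\notin T}\alpha_e\ ,$$
where $T$ runs over the spanning trees. Write $[X_G]_q$ for the number of zeros of $\Psi_G$ in $\F_q^{N_G}$. If $G$ has at least three vertices, this number is divisible by $q^2$, and the $c_2$-invariant $c_2(G)_q\in\Z/q\Z$ is defined by \cite{SFq,K3}
$$[X_G]_q\equiv c_2(G)_q\,q^2 \mod q^3\ .$$
The graph is \emph{in $\phi^4$ theory} if its degrees are at most 4. It is \emph{primitive-divergent} if $N_G=2h_G$, and $N_\gamma>2h_\gamma$ for every non-empty proper set of edges $\gamma$. It has \emph{vertex-width} at most $w$ if its edges can be ordered so that each initial segment shares at most $w$ vertices with the remaining edges.

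Kontsevich asked whether $[X_G]_q$ is always a polynomial in $q$, and Belkale and Brosnan \cite{BB} showed that it is not. Brown and Schnetz \cite{K3} proved that it is a polynomial when the vertex-width is at most 3. They also gave a primitive-divergent $\phi^4$ graph with 8 loops and vertex-width 4, and a planar one with 9 loops, for which $-c_2(G)_q$ is congruent modulo $p$ to the $q$th coefficient of a newform of weight 3 and level 7.

\subsection{Modular forms in $\phi^4$ theory}
Which other modular forms occur? The computations in \cite{BS,Geo} match a finite list of newforms with $c_2$-invariants at small primes. Logan \cite{Logan} proved a few of these identifications, including those of weight 3 and levels 8 and 12, and of weight 4 and level 13. Schnetz and Yeats \cite{SY} found a formula for the $c_2$-invariants of long chains of hourglasses attached to a fixed kernel. The invariant does not depend on the length of the chain, and numerically it gives four newforms, of weights 4, 4, 6 and 9. The results are collected in Table 1 of \cite{Geo}, where the weights are at most 10, and at most 6 in the cases recorded as proved. Weight 2 is conjectured not to occur \cite{BS}.

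\subsection{Results and contents of the paper}
For odd $k\geq3$ let
$$f_k=\frac12\sum_{\pi\in\Z[\sqrt{-2}]}\pi^{k-1}z^{\pi\bar\pi}\ .$$
This is the newform of weight $k$ and level 8 with complex multiplication by $\Q(\sqrt{-2})$. Let
$$f_4=\eta(z^2)^4\eta(z^4)^4\ ,\qquad f_6=\eta(z^2)^{12}$$
be the newforms of weight 4, level 8 and of weight 6, level 4. If $(1-\alpha T)(1-\beta T)$ is the Euler polynomial of a newform $f$ at $p$, and $q=p^n$, put $t_q(f)=\alpha^n+\beta^n$. In particular $t_p(f)$ is the $p$th Fourier coefficient.

\begin{thm}\label{main}
Let $k\geq3$ be odd. There is a planar primitive-divergent graph $G$ in $\phi^4$ theory, with $6k-4$ loops and vertex-width 4, such that for every prime power $q$
$$[X_G]_q\equiv -t_q(f_k)\,q^2 \mod q^3\ .$$
\end{thm}

Thus infinitely many newforms, of unbounded weight, occur already at the smallest possible vertex-width. Theorem \ref{main} is a special case of the following result, which also covers weights 4 and 6.

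\begin{thm}\label{general}
Let $m_3,m_4,m_6\geq0$ be integers, not all zero. There is a planar primitive-divergent graph $G$ in $\phi^4$ theory with $12m_3+15m_4+17m_6+2$ loops such that, for every prime power $q$,
$$c_2(G)_q\equiv -\,t_q(f_3)^{m_3}\,t_q(f_4)^{m_4}\,t_q(f_6)^{m_6}\mod q\ .$$
If $m_6=0$, then $G$ has vertex-width 4.
\end{thm}

For odd $q$, the number $t_q(f_4)^m$ is congruent modulo $q$ to the trace of Frobenius on the $m$th symmetric power of the Galois representation of $f_4$. By Newton and Thorne \cite{NT}, this symmetric power is cuspidal automorphic. So planar $\phi^4$ graphs of vertex-width 4 give cuspidal automorphic representations of $GL_{m+1}$ for every $m\geq1$.

We work in position space instead of reducing Schwinger parameters. In \S2 we write $c_2(G)_q$ as a sum over placements of the vertices on a four-dimensional quadric. In \S3 we show that a subgraph with four terminals contributes a function of cross-ratios, and compute this function for short chains of hourglasses. In \S4 we string such subgraphs together so that their contributions multiply. In \S5 we identify the resulting character sums with modular forms.

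Several of the ideas have precedents. Position-space versions of $c_2$ are studied in \cite{SFq,BSY,Dor}, three-vertex joins in \cite{BY}, and hourglass chains in \cite{SY}. The functions of \S3 are finite-field analogues of Schnetz's graphical functions \cite{GF}. Two of the identities between them are modelled on the magic identities of \cite{DHSS} and on the leading singularity of the window graph \cite{BD}.

\section{Counting points in position space}
From now on, all congruences are modulo $q$. For $x\in\F_q$ put $\e(x)=1$ if $x\neq0$, and $\e(0)=0$. We use the Chevalley--Warning theorem in the form due to Ax \cite{Ax}:
\begin{equation}\label{CW}
\sum_{x\in\F_q^N}\e(P(x))\equiv0\qquad\hbox{if }\deg P<N\ .
\end{equation}
In particular a projective quadric in $\Pro^r$, $r\geq2$, has $\equiv1$ points. For odd $q$ let $\chi$ be the quadratic character of $\F_q$. A binary quadratic form of discriminant $\Delta$ has $\equiv1+\chi(\Delta)$ zeros in $\Pro^1(\F_q)$, even if it is the zero form. For example,
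\begin{equation}\label{pencil}
1+\chi(AB)\equiv\#\{(\mu:\nu)\in\Pro^1(\F_q):\mu^2A=\nu^2B\}\ .
\end{equation}
Recall also that $\sum_x\chi(x^2+bx+c)\equiv-1$ for all $b,c$, and that the equation $xy=c$ has $\equiv-1$ solutions for all $c$.

\subsection{The conformal quadric}
Let $V=\F_q^4$ with the form $Q_V=\xi\eta+\xi'\eta'$. Let $W=V\oplus\F_q^2$ with the split form $Q(x,\mu,\nu)=\mu\nu-Q_V(x)$, and write $x\cdot y=Q(x+y)-Q(x)-Q(y)$. Let $\cQ\subset\Pro(W)$ be the set of zeros of $Q$. We use the same letter for a point of $\cQ$ and for a vector representing it.

Put $\infty=(0,0,1)$. The map $x\mapsto(x,1,Q_V(x))$ identifies $V$ with the set of points of $\cQ$ not orthogonal to $\infty$. For $x,y\in V$ we then have $x\cdot\infty=1$ and $x\cdot y=Q_V(x-y)$.

\begin{defn}
For $w_1,\ldots,w_4\in W$, let $U=\langle w_1,\ldots,w_4\rangle^\perp$ and define
$$\square(w_1,\ldots,w_4)=\#(\cQ\cap\Pro(U))-1\ \in\Z/q\Z\ .$$
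\end{defn}

This depends only on the span of the $w_i$. If $\det(w_i\cdot w_j)=0$, then $U$ is a degenerate plane or has dimension at least 3, and $\square=0$. Otherwise $\square=\pm1$ according as the plane $U$ is split or not. For odd $q$ this gives $\square=\chi(\det(w_i\cdot w_j))$.

For $a,b,c,d\in\cQ$ put
$$s=(a\cdot b)(c\cdot d)\ ,\qquad t=(a\cdot c)(b\cdot d)\ ,\qquad u=(a\cdot d)(b\cdot c)\ .$$
The Gram determinant of $a,b,c,d$ is
$$\lambda=\lambda(s,t,u)=s^2+t^2+u^2-2st-2tu-2us\ .$$
A non-degenerate four-dimensional space containing a totally isotropic plane is split. Hence, for all $q$,
\begin{equation}\label{null}
\square(a,b,c,d)=\e(t-u)\qquad\hbox{if }a\cdot b=0\ .
\end{equation}

\begin{lem}\label{vertex}
Let $w_1,\ldots,w_4\in W$.

i). If $g:\F_q^4\to\Z$ is invariant under scaling and $g(0)=0$, then
$$\sum_{x\in\cQ}g(x\cdot w_1,\ldots,x\cdot w_4)\equiv\square(w_1,\ldots,w_4)\sum_{\F_q^4}g\ .$$

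ii). For every $g:\F_q^3\to\Z$,
$$\sum_{x\in V}g(x\cdot w_1,x\cdot w_2,x\cdot w_3)\equiv-\square(w_1,w_2,w_3,\infty)\sum_{\F_q^3}g\ .$$
\end{lem}
\begin{proof}
It suffices to show that the number of $x\in W$ with $Q(x)=0$ and four prescribed products $x\cdot w_i$ is $\equiv-\square$. Such $x$, if there are any, form a quadric in a coset of $U$. If $\dim U\geq3$ their number is $\equiv0$ by (\ref{CW}). If $\dim U=2$ the coset exists, and we count a projective conic minus its $\equiv1+\square$ points at infinity.
\end{proof}

In particular a four-valent vertex contributes
\begin{equation}\label{box}
\sum_{x\in\cQ}\prod_{i=1}^4\e(x\cdot w_i)\equiv\square(w_1,\ldots,w_4)\ .
\end{equation}
Say that a function $\cQ\to\Z/q\Z$ has \emph{valency} $r$ if it is a linear combination of products of $r$ factors $\e(x\cdot w)$, $w\in W$. By (\ref{box}), $\square$ has valency 1 in each argument. Taking $w_4=0$ in Lemma \ref{vertex} shows that functions of valency 1, 2 or 3 sum to zero. Expanding $\prod_i(1-\e(x\cdot w_i))$, we obtain the \emph{cutting rule}: if $\varphi$ has valency $r\geq1$ and $r+l\leq4$, then
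\begin{equation}\label{cut}
\sum_{x\in\cQ}\varphi(x)\prod_{i=1}^l\e(x\cdot w_i)\equiv(-1)^l\sum_{x\in\cQ,\ x\perp w_1,\ldots,w_l}\varphi(x)\ .
\end{equation}

\subsection{A formula for the $c_2$-invariant}
Let $G$ be a connected simple graph with $N_G=2h_G\geq6$. Suppose that $G$ has a three-valent vertex with neighbours $x_1,x_2,x_3$, and let $G'$ be obtained by removing that vertex. We name the position of a vertex after the vertex itself. For $x_1,x_2,x_3\in V$ put
$$\Theta(x_1,x_2,x_3)=\sum\ \prod_{xy\in E(G')}\e(x\cdot y)\ ,$$
where the sum is over the positions of the other vertices of $G'$. We allow any chosen set of four-valent vertices to range over $\cQ$. The rest range over $V$.

\begin{prop}\label{position}
Suppose that $\Theta$ modulo $q$ is a function of $(x_1\cdot x_2,x_1\cdot x_3,x_2\cdot x_3)\in\F_q^3$. Then $c_2(G)_q\equiv\sum_{\F_q^3}\Theta$.
\end{prop}
\begin{proof}
Put $h=h_G$. The graph $G'$ has $h$ vertices and $N=2h-3$ edges. By \cite[\S3.2]{K3}, $c_2(G)_q$ is congruent to the number of common zeros of two polynomials $P_1,P_2$ in $N$ variables. Here $P_1=\Psi_{G'}$, and $P_2$ is the analogous sum over the spanning forests with two trees, one containing $x_1,x_2$ and the other $x_3$. Their degrees are $h-2$ and $h-1$. By (\ref{CW}) we get $c_2(G)_q\equiv\sum_\alpha\e(P_1P_2)$.

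View $P_1P_2$ as a form of multidegree $(2,\ldots,2)$ on $(\Pro^1)^N$. Where exactly $l\geq1$ of the $\alpha_e$ are infinite, it is zero or has degree $N-2l$ in $N-l$ variables. These strata contribute nothing, by (\ref{CW}). The same holds in the coordinates $\beta_e=1/\alpha_e$. By the matrix-tree theorem,
$$c_2(G)_q\equiv\sum_{\beta\in\F_q^N}\e(\det L_1)\,\e(\det L_2)\equiv\sum_{\beta\in\F_q^N}\#\ker L_1\cdot\#\ker L_2\ .$$
Here $L_1$ is the Laplacian of $G'$ with edge weights $\beta$, with row and column $x_3$ removed, and $L_2$ is $L_1$ with row $x_1$ and column $x_2$ removed. Their sizes add up to $N$.

Let $\psi$ be a non-trivial additive character. A matrix $L$ of size $r$ has $\#\ker L=q^{-r}\sum_{\xi,\eta}\psi(\xi^TL\eta)$. Insert this for $L_1$ and $L_2$ and sum over $\beta$. The result is the number of placements of the vertices in $V$ with $x\cdot y=0$ on every edge, subject to
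\begin{equation}\label{gauge}
x_1=(\xi_1,\eta_1,0,\eta_1')\ ,\qquad x_2=(\xi_2,\eta_2,\xi_2',0)\ ,\qquad x_3=0\ .
\end{equation}
There are $N$ quadratic equations in $2N$ variables, and $N$ is odd. Inclusion-exclusion and (\ref{CW}) give $c_2(G)_q\equiv-\sum\Theta$, summed over (\ref{gauge}), provided that all vertices range over $V$.

Letting four-valent vertices range over $\cQ$ does not change this total modulo $q$. Indeed, $\cQ\setminus V$ consists of $\infty$ and of disjoint affine lines $\{(n,0,\nu):\nu\in\F_q\}$. Placing a vertex on one of these lines removes three variables and lowers the degree of each of its four edges by one. Placing it at $\infty$ gives zero if a neighbour is outside $V$, and otherwise removes four variables and lowers the total degree by eight. So (\ref{CW}) applies to every new stratum.

Finally, in (\ref{gauge}) the three products are $\xi_1\eta_1$, $\xi_2\eta_2$ and $(\xi_1-\xi_2)(\eta_1-\eta_2)-\xi_2'\eta_1'$. Each triple of values is therefore taken $\equiv(-1)^3$ times.
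\end{proof}

\section{Four-point functions}

\subsection{Beads}
\begin{defn}
A \emph{bead} is a graph $B$ with four terminals $a,b,c,d$ of degree 2, whose other (interior) vertices have degree 4. Its four-point function is
$$F_B(a,b;c,d)=\sum\ \prod_{xy\in E(B)}\e(x\cdot y)\ ,$$
where the interior vertices range over $\cQ$. The bead $B*B'$ is obtained by identifying the terminals $c,d$ of $B$ with the terminals $a,b$ of $B'$. Thus
$$F_{B*B'}(a,b;c,d)=\sum_{x,y\in\cQ}F_B(a,b;x,y)\,F_{B'}(x,y;c,d)\ .$$
\end{defn}

\begin{example}\label{beads}
We shall use the following beads.
\begin{enumerate}
\item The hourglass $H_1$ has one interior vertex $v$ and the edges
$$av,\ ac,\ vc,\ bv,\ bd,\ vd\ .$$
Put $H_j=H_1*\cdots*H_1$, with $j$ factors.
\item $H_4'$ is $H_4$ with the labels $b$ and $c$ exchanged.
\item $R$ has interior vertices $x,x',v,y,y'$ and the edges
$$bx,\ bx',\ xx',\ ax,\ xv,\ x'v,\ x'd,\ ay,\ vy,\ vy',\ yy',\ y'd,\ yc,\ y'c\ .$$
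\item $T$ has no interior vertex and the edges $ac,ad,bc,bd$. It appears only in proofs.
\end{enumerate}
\end{example}

\begin{prop}\label{cross}
Let $q$ be odd and let $B$ be a bead with at least one interior vertex. Then $F_B\equiv0$ when $\lambda=0$. Otherwise $F_B$ modulo $q$ depends only on $(s:t:u)\in\Pro^2(\F_q)$.
\end{prop}
\begin{proof}
Suppose that $\lambda=0$. Then $\langle a,b,c,d\rangle^\perp$ contains independent vectors $n,m$ with $Q(n)=n\cdot m=0$. The isometries
$$x\mapsto x+\kappa(x\cdot n)m-\kappa(x\cdot m)n-\kappa^2Q(m)(x\cdot n)n\ ,\qquad\kappa\in\F_q\ ,$$
form a group of order $q$ which fixes the terminals. It acts freely on the complement of $C=\{x\in\cQ:x\perp n,m\}$. So we may restrict all interior vertices to $C$. As a function of one such vertex $x$, the summand then vanishes at $x=n$ and is invariant under $x\mapsto x+\kappa n$. Hence $F_B\equiv0$.

If $\lambda\neq0$, then $F_B$ depends only on the Gram matrix of $a,b,c,d$, by Witt's theorem. It is invariant under rescaling the four vectors and under similitudes of $W$. It is therefore unchanged when the Gram matrix is multiplied by a scalar, and when $(a\cdot d,b\cdot c)$ is replaced by $(\kappa\,a\cdot d,\kappa^{-1}b\cdot c)$. The same holds for the other two pairs. By symmetry, it remains to prove that $F_B$ modulo $q$ is independent of $b\cdot c$ when $a\cdot d=0$ and $s\neq t$. All non-zero values of $b\cdot c$ give the same result, so it suffices to show that the sum over all values is $\equiv0$.

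Put $n=(c\cdot d)a-(c\cdot a)d$ and replace $c$ by $c+\kappa n\in\cQ$. This adds $\kappa(s-t)$ to $b\cdot c$ and changes no other product. Choose a three-dimensional totally isotropic space $\Lambda$ containing $a$ and $d$, and fix the class modulo $\Lambda$ of each interior vertex. A vertex outside $\Lambda$ then ranges over an affine plane parallel to $\Lambda$. For a vertex in $\Pro(\Lambda)$ we may sum over $\Lambda$ instead, at the cost of a factor $q-1$.

All products $x\cdot y$ are now affine-linear in these parameters and $\kappa$. If $B$ has $r$ interior vertices, it has $2r+4$ edges. We may assume that $ad$ is not an edge, as otherwise $F_B=0$. The four edges at $a$ and $d$ give constants. So the summand depends on at most $2r$ linear forms in at least $2r+1$ variables, and the sum is divisible by $q$.
\end{proof}

\subsection{A pairing}
For odd $q$ and beads $B,B'$ with interior vertices, define
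$$\langle B,B'\rangle=\sum_{(s:t:u)\in\Pro^2(\F_q)}\chi(\lambda)\,F_B\,F_{B'}\ \in\Z/q\Z\ .$$

\begin{lem}\label{adjoint}
For $j\geq1$ we have $\langle H_1,B*H_j\rangle=\langle B,H_{j+1}\rangle$.
\end{lem}
\begin{proof}
Let $\Phi$ be an $O(W)$-invariant integer-valued function on $\cQ^4$ which is zero where $\lambda=0$, and which modulo $q$ depends only on $(s:t:u)$. Each non-degenerate Gram matrix with zero diagonal belongs to exactly one $O(W)$-orbit of quadruples of vectors. Its stabilizer is the orthogonal group of a plane, of order $2(q-\chi(\lambda))$. Each triple $(s,t,u)$ comes from $\equiv-1$ Gram matrices. Therefore, in $\Z_{(p)}$,
$$\frac{2(q-1)^4}{\#O(W)}\sum_{\cQ^4}\Phi=\sum_{\rm Gram}\frac{\Phi}{q-\chi(\lambda)}\equiv-\sum_{\Pro^2(\F_q)}\chi(\lambda)\Phi\ .$$
By Proposition \ref{cross}, $F_{H_1}$ and $F_B$ are congruent to functions $\Phi_1,\Phi_2$ of this kind. Consider the integer
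$$\sum_{\cQ^6}\Phi_1(a,b;c,d)\,\Phi_2(a,b;x,y)\,F_{H_j}(x,y;c,d)\ .$$
Summing first over $x,y$ and applying the formula gives $-\langle H_1,B*H_j\rangle$. Since $H_j$ is symmetric under exchanging its two ends, summing first over $c,d$ gives $-\langle B,H_{j+1}\rangle$.
\end{proof}

\subsection{Local identities}
Here $q$ is arbitrary. Given $a,b,c,d,v\in\cQ$, write $\alpha,\beta,\gamma,\delta$ for $v\cdot a,v\cdot b,v\cdot c,v\cdot d$, and put
\begin{equation}\label{w}
w_1=\beta a-\alpha b\ ,\qquad w_2=\delta c-\gamma d\ .
\end{equation}
Consider a triangle $vxx'$ in which $x$ is also joined to $a,b$, and $x'$ to $c,d$. The sum over $x'$ is $\square(v,x,c,d)$. By (\ref{null}) this equals $\e(x\cdot w_2)$ when $x\cdot v=0$. By (\ref{cut}) and (\ref{box}), the seven edges at $x$ and $x'$ therefore contribute
\begin{equation}\label{triangle}
\square(v,a,b,w_2)\ .
\end{equation}

\begin{lem}\label{identities}
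Write $\square=\square(a,b,c,d)$. Then

i). $F_{T*H_1}\equiv F_{H_1*T}\equiv\square\;\e(t-u)$,

ii). $F_R\equiv\square\;\e(s-t)$,

iii). $F_{H_2}\equiv F_{T*T}\equiv\square^2$.
\end{lem}
\begin{proof}
{\it i)}. By (\ref{box}),
\begin{equation}\label{sigma}
F_{T*H_1}\equiv\sum_v\e(v\cdot c)\,\e(v\cdot d)\,\square(c,v,a,b)\,\square(d,v,a,b)\ .
\end{equation}
By (\ref{cut}) and (\ref{null}) this is
$$\square\big(c,\ d,\ (c\cdot a)b-(c\cdot b)a,\ (d\cdot a)b-(d\cdot b)a\big)\ .$$
These four vectors span $\langle a,b,c,d\rangle$ if $t\neq u$, and are dependent if $t=u$. The result is symmetric under $(a,b)\leftrightarrow(c,d)$, so it also equals $F_{H_1*T}$.

{\it ii)}. By (\ref{triangle}), the sum over $x,x'$ is
$$\square\big(v,a,b,(v\cdot b)d-(v\cdot d)b\big)=\e(v\cdot b)\,\square(b,v,a,d)\ .$$
The sum over $y,y'$ is the same with $c$ in place of $b$. We are left with (\ref{sigma}), with $b$ and $d$ exchanged.

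{\it iii)}. The formula for $T*T$ follows from (\ref{box}). Identify $W$ with $\bigwedge^2\F_q^4$. Then $\cQ$ is the set of lines in $\Pro^3$, and two lines are orthogonal when they meet. For $\varphi(v)=\e(v\cdot w)\e(v\cdot w')$ we claim that
\begin{equation}\label{points}
\sum_{v\in\cQ,\ v\perp a,b}\varphi(v)\equiv\sum_{P_a\in a,\ P_b\in b}\varphi(P_a\wedge P_b)\ .
\end{equation}
To see this, sum $\varphi(v)$ over the triples $(P_a,P_b,v)$ with $P_a,P_b\in v$. Each $v\perp a,b$ occurs $\equiv1$ times. If $P_a\neq P_b$ then $v=P_a\wedge P_b$. If $P_a=P_b$ then $v$ ranges over a projective plane, on which $\varphi$ sums to $\equiv0$. This proves the claim.

Let $v,v'$ be the centres of the two hourglasses in $H_2$. The two other interior vertices contribute $\square(v,a,v',c)\,\square(v,b,v',d)$. By (\ref{cut}) and (\ref{null}),
$$F_{H_2}\equiv\sum_{v\perp a,b}\ \sum_{v'\perp c,d}\e(K_1)\,\e(K_2)\ ,$$
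where
$$K_1=(v\cdot v')(a\cdot c)-(v\cdot c)(a\cdot v')\ ,\qquad K_2=(v\cdot v')(b\cdot d)-(v\cdot d)(b\cdot v')\ .$$
Both are bilinear in $v,v'$, so by (\ref{points}) we may substitute $v=P_a\wedge P_b$ and $v'=P_c\wedge P_d$. The three-term Pl\"ucker relation gives
$$K_1=\pm(a\cdot P_b\wedge P_c)(c\cdot P_a\wedge P_d)\ ,\qquad K_2=\pm(d\cdot P_b\wedge P_c)(b\cdot P_a\wedge P_d)\ .$$
The sum is now the product of a sum over $P_a,P_d$ and a sum over $P_b,P_c$. Each factor is $\equiv\square$, by (\ref{points}), (\ref{cut}) and (\ref{box}).
\end{proof}

\begin{remark}\label{even}
If $q$ is even then $\square^2=\e(\lambda)=\e(s+t+u)$, which has valency 1 in each argument. It follows that $F_{B*H_2}\equiv0$ for every bead $B$, because the summand has valency 3 at a glued vertex.
\end{remark}

\subsection{Three and four hourglasses}
Let $q$ be odd. Define
\begin{align*}
g_3(s,t,u)&=-\sum_{X\in\F_q}\chi\big(sX\,(tX^2+(s-t-u)X+u)\big)\ ,\\
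g_4(s,t,u)&=-\sum_{\kappa\in\F_q}\chi(\kappa-1)\,g_3(\kappa s,t,u)\ ,\\
h(z)&=\sum_{x\in\F_q}\chi\big(x(x-1)(x-z)\big)=\sum_{x\in\F_q}\chi\big(x(1-x)(1-zx)\big)\ .
\end{align*}
Note that $\sum_zh(z)=0$, that $h(1)=-1$, and that $h(1/z)=\chi(z)h(z)$ for $z\neq0$.

\begin{prop}\label{hourglass}
We have $F_{H_3}\equiv\chi(\lambda)g_3$ and $F_{H_4}\equiv\chi(\lambda)g_4$. For all $z,\bar z\in\F_q$,
\begin{equation}\label{factor}
g_4\big(1,z\bar z,(1-z)(1-\bar z)\big)\equiv h(z)\,h(\bar z)\ .
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{cross} we may assume that $a\cdot c=a\cdot d=1$, $b\cdot d=t$ and $b\cdot c=u$. With the notation (\ref{w}), the Gram determinant of $v,a,b,w_2$ is
$$D=(w_1\cdot w_2)^2-4Q(w_1)Q(w_2)=(\alpha A+\beta B)^2-4s\alpha\beta\gamma\delta\ ,$$
where $A=\gamma t-\delta u$ and $B=\delta-\gamma$. As a quadratic form in $\alpha,\beta$ it has discriminant
\begin{equation}\label{disc}
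16s\gamma\delta\,(s\gamma\delta-AB)=16s\gamma\delta\,\big(t\gamma^2+(s-t-u)\gamma\delta+u\delta^2\big)\ .
\end{equation}

\emph{Three hourglasses}. By Lemma \ref{identities}, $F_{H_3}\equiv F_{T*T*H_1}\equiv F_{T*H_1*T}$. The last bead consists of two triangles of type (\ref{triangle}) with a common vertex $v$. By Lemma \ref{vertex},
$$F_{H_3}\equiv\sum_{v\in\cQ}\chi(D)^2\equiv\chi(\lambda)\sum_{\alpha,\beta,\gamma,\delta}\e(D)\ .$$
The sum over $\alpha,\beta$ is congruent to $\chi$ of (\ref{disc}). Putting $X=\gamma/\delta$ gives $g_3$.

\emph{Four hourglasses}. By Lemma \ref{identities}, $F_{H_4}\equiv F_{T*H_1*T*H_1}\equiv\sum_vS(v)$, where
$$S(v)=\sum_{y\in\cQ}\e(y\cdot w_1)\,\e(y\cdot w_2)\,\square(a,b,v,y)\,\square(v,y,c,d)\ .$$
We claim that $S(v)\equiv\chi(s\alpha\beta\gamma\delta D)$. By (\ref{cut}), $S(v)$ is the sum of the product of the two boxes over $y\perp w_1,w_2$. There the first box equals $\chi(s'(s'-4t'))$, with $s'=(a\cdot b)(v\cdot y)$ and $t'=\alpha\,b\cdot y=\beta\,a\cdot y$. The second is similar. Each box vanishes when $v\cdot y=0$, and $S(v)\equiv0$ if $s=0$.

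Suppose that $s\neq0$. If $\alpha\beta=0$, the first box is $\e(v\cdot y)$ and can be dropped. By (\ref{cut}), what remains is the sum of a function of valency 3, so $S(v)\equiv0$. The same holds if $\gamma\delta=0$.

In the remaining case, move $v$ to $\infty$ by an isometry and rescale so that $\alpha=\beta=\gamma=\delta=1$. Then
$$S(v)\equiv\chi(s)\sum_{y\in\Pi}\chi(P_1P_2)\ ,\qquad P_1=a\cdot b-4\,a\cdot y\ ,\quad P_2=c\cdot d-4\,c\cdot y\ ,$$
where $\Pi\subset V$ is the affine subspace $a\cdot y=b\cdot y$, $c\cdot y=d\cdot y$. By (\ref{pencil}), the last sum counts the points of $\Pi$ on the quadrics $\mu^2P_1=\nu^2P_2$. If $\Pi$ is empty or three-dimensional, this count is $\equiv0$, and $D=0$. If $\Pi$ is a plane, the two equations with $\mu=\pm\nu$ are linear and contribute $\equiv0$. The other $q-1$ are conics whose quadratic part is a non-zero multiple of $Q_V$ restricted to $\langle a-b,c-d\rangle^\perp$. This restriction has discriminant $D$ up to a non-zero square, so each conic has $\equiv-\chi(D)$ points. The claim follows.

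By Lemma \ref{vertex}, and after scaling $\beta$ and $\delta$ to 1, we obtain $F_{H_4}\equiv\chi(\lambda)g$, where
$$g=\sum_{\alpha,\gamma\neq0}\chi(s\alpha\gamma D)\ ,\qquad D=\big(\alpha(\gamma t-u)+1-\gamma\big)^2-4s\alpha\gamma\ .$$
We check that $g\equiv g_4$ for all $(s,t,u)$. Both vanish if $s=0$. Otherwise fix $\gamma$ and put $\kappa=(\alpha A+B)^2/(4s\alpha\gamma)$, so that the summand is $\chi(\kappa-1)$. A given $\kappa$ imposes on $\alpha$ a quadratic equation whose discriminant $\Delta_\kappa$ is (\ref{disc}) with $s$ replaced by $\kappa s$. Whether $0$ or $\infty$ is a root does not depend on $\kappa$. So the number of roots $\alpha\neq0$ is congruent to $\chi(\Delta_\kappa)$ plus a constant. The constant drops out, since $\sum_\kappa\chi(\kappa-1)=0$, and we get $g_4$.

\emph{The factorization}. Let $s=1$, $t=z\bar z$ and $u=(1-z)(1-\bar z)$. For $\gamma\neq0$ consider
$$xy=\gamma\ ,\qquad(1-x)(1-y)=\alpha\,(zx+1-z)(\bar zy+1-\bar z)\ .$$
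Eliminating $y$ gives
$$\big(1+\alpha z(1-\bar z)\big)x^2-\big(1+\gamma-\alpha(\gamma t+u)\big)x+\gamma\big(1+\alpha\bar z(1-z)\big)=0\ ,$$
whose discriminant is $D$. So the number of solutions $(x,y)$ is congruent to $\chi(D)$ plus a term independent of $\gamma$. Hence $g$ is congruent to the sum of $\chi(\alpha\gamma)$ over all solutions $(\alpha,\gamma,x,y)$. This sum is
$$\sum_{x,y}\chi\big(x(1-x)(zx+1-z)\big)\,\chi\big(y(1-y)(\bar zy+1-\bar z)\big)=h(z)\,h(\bar z)\ .\qedhere$$
\end{proof}

\section{Chains of beads}

\subsection{The $c_2$-invariant of a chain}
\begin{defn}
Let $B_1,\ldots,B_r$ be simple connected beads with terminals $a_i,b_i,c_i,d_i$. The \emph{chain} $G(B_1,\ldots,B_r)$ is obtained from their disjoint union as follows.
\begin{enumerate}
\item For each $i$, add a vertex $e_i$ joined to $a_i$ and $c_i$.
\item For $i<r$, identify $d_i$ with $b_{i+1}$, and add the edges $c_ia_{i+1}$ and $e_ie_{i+1}$.
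\item Add a vertex $v_-$ joined to $a_1,b_1,e_1$, and a vertex $v_+$ joined to $c_r,d_r,e_r$.
\end{enumerate}
\end{defn}
The vertices $v_-,b_1,v_+,d_r$ have degree 3, and all others have degree 4. So a chain $G$ is in $\phi^4$ theory, and
\begin{equation}\label{loops}
2h_G=N_G=4+\sum_i(N_{B_i}+4)\ .
\end{equation}

\begin{prop}\label{chain}
Let $G=G(B_1,\ldots,B_r)$. If $q$ is odd, then
$$c_2(G)_q\equiv-\prod_{i=1}^r\langle H_1,B_i*H_1\rangle\ .$$
If $q$ is even and $B_r$ has the form $B*H_1$, then $c_2(G)_q\equiv0$.
\end{prop}
\begin{proof}
We apply Proposition \ref{position} at $v_-$. Let the $c_i$ and the interior vertices of the $B_i$ range over $\cQ$, and the other vertices over $V$. We sum from right to left.

Suppose that the part of $G$ to the right of $c_i,d_i,e_i$ contributes $C_i\,\square(c_i,d_i,e_i,\infty)$ for a constant $C_i$. For $i=r$ this part is the star at $v_+$, and $C_r=1$ by Lemma \ref{vertex}. Summing $d_i$ over $V$ is the same as summing it over $\cQ$ with an extra edge $d_i\infty$. This edge, the edge $c_ie_i$ and the box together form an hourglass with terminals $(c_i,d_i;e_i,\infty)$. So after including the edge $a_ie_i$, and summing over $c_i$, $d_i$ and the interior of $B_i$, we obtain
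$$\Theta_i(a_i,b_i,e_i)\equiv C_i\;\e(a_i\cdot e_i)\,F_{B_i*H_1}(a_i,b_i;e_i,\infty)\ .$$
In the even case $\Theta_r\equiv0$ by Remark \ref{even}, which proves the second statement.

Let $q$ be odd, and write $a,b,e$ for $a_i,b_i,e_i$. By Proposition \ref{cross}, $\Theta_i$ is a function of $(s,t,u)=(a\cdot b,a\cdot e,b\cdot e)$. Since $F_{H_1}\equiv\chi(\lambda)\e(t)$, we have
\begin{equation}\label{total}
\sum_{s,t,u}\Theta_i\equiv-C_i\,\langle H_1,B_i*H_1\rangle\ .
\end{equation}
Suppose that $i>1$, and write $c',e'$ for $c_{i-1},e_{i-1}$. By Lemma \ref{vertex} {\it ii)},
$$\sum_{e\in V}\e(e\cdot e')\,\Theta_i\equiv\square(a,b,e',\infty)\,\theta(a\cdot b)\ ,\qquad\theta(s)=\sum_{t,u}\Theta_i\ .$$
This box equals $\chi(\lambda(a\cdot b,a\cdot e',b\cdot e'))$. Multiply by $\e(a\cdot c')$ and sum over $a\in V$. The same lemma gives
$$\square(c',b,e',\infty)\sum_{s,t}\chi\big(\lambda(s,t,b\cdot e')\big)\,\theta(s)\equiv-\square(c',b,e',\infty)\sum_s\theta(s)\ ,$$
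because $\lambda$ is monic and quadratic in $t$. As $b=d_{i-1}$, our supposition holds for $i-1$, with $C_{i-1}=C_i\langle H_1,B_i*H_1\rangle$. Proposition \ref{position} and (\ref{total}) for $i=1$ complete the proof.
\end{proof}

\subsection{Planarity and vertex-width}
Our graphs are chains made from the three beads
$$M_3=R*H_1\ ,\qquad M_4=R*H_2\ ,\qquad M_6=H_4'*H_1\ ,$$
which have 20, 26 and 30 edges.

\begin{lem}\label{shape}
Every chain made from $M_3,M_4,M_6$ is planar. If $M_6$ is not used, it has vertex-width at most 4.
\end{lem}
\begin{proof}
Each of $H_j$, $H_4'$ and $R$ can be drawn in a disc with its terminals on the boundary in the cyclic order $a,c,d,b$. For $R$, draw the triangles $bxx'$, $xx'v$, $vyy'$, $yy'c$ in a row, with $x,y,a$ on one side and $x',y',d$ on the other. This property is preserved by $*$. Now draw the beads from left to right, with $b_i,d_i$ as upper corners and $a_i,c_i$ as lower corners. Put $e_i$ below $B_i$, and $v_\pm$ at the two ends. No edges cross.

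Order the edges from left to right, beginning with those at $v_-$. In the $i$th step take $a_ie_i$, then the edges of $B_i$, and then $c_ie_i$, $c_ia_{i+1}$, $e_ie_{i+1}$. End with the edges at $v_+$. Within each copy of $H_1$ or $R$, use the order listed in Example \ref{beads}. Apart from $e_i$, the vertices shared with the remaining edges lie successively in the sets
$$abv,\ cbv,\ cdv$$
for $H_1$, and
$$abx,\ axx',\ avx',\ avd,\ yvd,\ yy'd,\ cy'd$$
for $R$. Outside the beads at most three vertices are shared.
\end{proof}

\section{The modular forms}
By Proposition \ref{chain} and Lemma \ref{adjoint}, for odd $q$ each copy of $M_k$ in a chain contributes a factor $C(k)$ to $-c_2$, where
$$C(3)=\langle R,H_3\rangle\ ,\qquad C(4)=\langle R,H_4\rangle\ ,\qquad C(6)=\langle H_4',H_3\rangle\ .$$
We shall prove that $C(k)\equiv t_q(f_k)$.

\subsection{Reduction to the Legendre family}
Put
$$J(\mu)=\sum_{z\in\F_q}\chi\big(z(z+\mu)\big)h(z)\ .$$

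\begin{lem}\label{sums}
For odd $q$,
$$C(3)\equiv J(1)\ ,\qquad C(4)\equiv-\sum_z\chi(z)h(z)^2\ ,\qquad C(6)\equiv-1-\sum_{X\neq0,1}\chi(X)\,J\Big(\frac1{X-1}\Big)^2\ .$$
\end{lem}
\begin{proof}
The beads $R,H_3,H_4,H_4'$ have four-point functions $\chi(\lambda)g$, where $g$ is respectively $\e(s-t)$, $g_3$, $g_4$ and $g_4(t,s,u)$. Each such $g$ is a linear combination of functions $\chi(A)$, with $A$ a quadratic form in $s,t,u$. By (\ref{pencil}), and because conics have $\equiv1$ points, the product $gg'$ of two of them sums to $\equiv0$ over $\Pro^2(\F_q)$. So each $C(k)$ is the sum of $(1+\chi(\lambda))gg'$ over $\Pro^2(\F_q)$.

Since $g_3$ and $g_4$ vanish at $s=0$, we may put $s=1$. Then $1+\chi(\lambda)$ is the number of pairs $(z,\bar z)\in\F_q^2$ with $t=z\bar z$ and $u=(1-z)(1-\bar z)$. Thus $C(k)\equiv\sum_{z,\bar z}gg'$. By (\ref{factor}), the four functions are now
$$\e(1-z\bar z)\ ,\qquad-\sum_X\chi\big(X(zX+1-z)(\bar zX+1-\bar z)\big)\ ,$$
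$$h(z)h(\bar z)\ ,\qquad\chi(z\bar z)h(z)h(\bar z)\ .$$
The second and third sum to $\equiv0$ over $\F_q^2$. So $C(3)$ and $C(4)$ are minus their sums over $z\bar z=1$. This gives the formula for $C(4)$, and
$$C(3)\equiv\sum_{z,X}\chi\big(zX(zX+1-z)(X+z-1)\big)\ .$$
The terms with $z=1$ sum to zero. For $z\neq1$, substitute $X=(1-z)x$. The result is $\sum_z\chi(z(z-1))h(-z)=J(1)$. Finally,
$$C(6)\equiv-\sum_X\chi(X)\Big(\sum_z\chi\big(z(zX+1-z)\big)h(z)\Big)^2\ .$$
The inner sum is $\pm J(1/(X-1))$ if $X\neq1$. If $X=1$ it is $\sum_z\chi(z)h(z)\equiv\chi(-1)$.
\end{proof}

\subsection{Weight 3}
For $\rho\neq0,1$ let $a(\rho)$ be the trace of Frobenius of the elliptic curve
$$E_\rho:\quad y^2=(x-1)(x^2-\rho)\ .$$
We use the finite-field Clausen identity of Ono and of Ahlgren, Ono and Penniston \cite{Ono,AOP} (see \cite[\S1]{HOS} for this form). It states that for odd $q$ and $\mu\in\F_q\setminus\{0,-1\}$,
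$$\sum_{x,y}\chi\big(xy(x+1)(y+1)(x+\mu y)\big)=\chi(1+\mu)\Big(a\Big(\frac{\mu}{1+\mu}\Big)^2-q\Big)\ .$$
Substituting $x\mapsto-x$ and $y=z/\mu$ turns the left-hand side into $\chi(-1)J(\mu)$. Hence
\begin{equation}\label{clausen}
J(\mu)\equiv\chi(-1-\mu)\,a\Big(\frac\mu{1+\mu}\Big)^2\ .
\end{equation}
In particular $C(3)\equiv\chi(-2)\,a(1/2)^2$.

The curve $E_{1/2}$ has $j$-invariant 8000, so it has complex multiplication by $\Z[\sqrt{-2}]$. It has good reduction at every odd prime. If $p=\pi\bar\pi$ splits, then $\chi(-2)=1$ and
$$a(1/2)^2=(\pi^n+\bar\pi^n)^2\equiv\pi^{2n}+\bar\pi^{2n}=t_q(f_3)\ .$$
If $p$ is inert, the curve is supersingular and $a(1/2)^2\equiv0\equiv t_q(f_3)$. Therefore $C(3)\equiv t_q(f_3)$.

\subsection{Weights 4 and 6}
For a non-cuspidal point $x\in X_0(N)(\F_q)$ let $a_x$ be the trace of Frobenius of a corresponding elliptic curve, and put $a_x=1$ at the cusps. For $(N,k)=(4,4),(8,4),(2,6),(4,6)$ define
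$$\Sigma_k(N)=\sum_{x\in X_0(N)(\F_q)}a_x^{k-2}\ .$$
By Deligne \cite{Del}, the Galois representation attached to $S_k(\Gamma_0(N))$ is the parabolic cohomology of the $(k-2)$nd symmetric power of $H^1$ of the universal elliptic curve. The local trace of Frobenius at $x$ is $\equiv a_x^{k-2}$. This includes the elliptic point of $X_0(2)$ for $k=6$, where the invariant part of the fourth symmetric power has trace $\equiv a_x^4$ for every twist. In the four cases the space of cusp forms is spanned by $0,f_4,0,f_6$. The Lefschetz trace formula therefore gives
$$\Sigma_4(8)-\Sigma_4(4)\equiv-t_q(f_4)\ ,\qquad\Sigma_6(4)-\Sigma_6(2)\equiv-t_q(f_6)\ .$$

A 2-isogeny identifies $X_0(4)$ with the base $X(2)$ of the Legendre family $y^2=x(x-1)(x-z)$. Then $X_0(8)$ is the double cover obtained by adjoining $\sqrt z$. So the first difference is $\sum_z\chi(z)h(z)^2$, and $C(4)\equiv t_q(f_4)$. For $q=p$ this evaluation is due to Ahlgren and Ono \cite{AO}.

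The curves $E_\rho$ with the point $(1,0)$ make $\rho$ a coordinate on $X_0(2)$, with cusps $\rho=0,1$. The double cover $X(2)$ is obtained by adjoining $\sqrt\rho$. So the second difference is
$$1+\sum_{\rho\neq0,1}\chi(\rho)\,a(\rho)^4\ .$$
By Lemma \ref{sums} and (\ref{clausen}), with $\rho=1/X$, this is $\equiv-C(6)$. Therefore $C(6)\equiv t_q(f_6)$.

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{general}]
Let $G$ be a chain with $m_k$ copies of $M_k$ for $k=3,4,6$, in any order. Its loop number is given by (\ref{loops}), and it is planar by Lemma \ref{shape}. We have proved the congruence for odd $q$. For even $q$ the left-hand side vanishes by Proposition \ref{chain}. So does the right-hand side, since $t_{2^n}(f_3)=(-2)^n$ and $t_{2^n}(f_4)=t_{2^n}(f_6)=0$.

So far we have not used primitive-divergence. Brown, Schnetz and Yeats \cite{BSY} (see also \cite[\S3.2]{BS}) proved that a $\phi^4$ graph with $N_G=2h_G$ has vanishing $c_2$-invariant if it contains a non-trivial proper subgraph $\gamma$ with $N_\gamma\leq2h_\gamma$. The 17th coefficients of $f_3,f_4,f_6$ are $2,50,594$, so $c_2(G)_{17}\not\equiv0$. Hence $G$ is primitive-divergent.

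Since $c_2(G)_q$ vanishes at all powers of 2 but not at 17, it is not constant. So $[X_G]_q$ is not a polynomial, and $G$ has vertex-width at least 4 by \cite{K3}. Lemma \ref{shape} gives equality when $m_6=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $k=2m+1$, and take $m_3=m$ and $m_4=m_6=0$. The graph has $12m+2=6k-4$ loops. If $p=\pi\bar\pi$ splits in $\Z[\sqrt{-2}]$, then
$$t_q(f_3)^m=(\pi^{2n}+\bar\pi^{2n})^m\equiv\pi^{2mn}+\bar\pi^{2mn}=t_q(f_k)\ .$$
If $p$ is inert or $p=2$, both sides are divisible by $q$.
\end{proof}

\begin{remark}
These $c_2$-invariants are pairwise distinct, even when restricted to primes. For an odd prime $p=x^2+2y^2$ we have $t_p(f_k)\equiv(2x)^{k-1}$ modulo $p$. If two weights differing by $l>0$ gave the same residues, every such $p\leq X$ would divide $\prod_{1\leq x\leq\sqrt X}((2x)^l-1)$. The logarithm of this product is $O(\sqrt X\log X)$, which contradicts the prime number theorem in arithmetic progressions.
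\end{remark}

\subsection{Discussion}
Together with the conjectured absence of weight 2, the natural complete statement would be that newforms of every weight $k\geq3$ occur in $\phi^4$ theory. We have proved this for all $k$ except the even $k\geq8$, which we leave open. For those $k$, Theorem \ref{general} gives the four-dimensional representation attached to $f_4\otimes f_{k-3}$. It has the required motivic weight $k-1$, but is not the representation of a classical newform. By Proposition \ref{chain}, one bead producing a form of weight 4 with complex multiplication by $\Q(\sqrt{-2})$ would give all remaining weights at odd $q$. We do not know such a bead.

Our graphs give finitely many forms in each weight. They are therefore consistent with the sparseness of $\phi^4$ geometries of fixed dimension observed in \cite{BS,Geo}.

\begin{thebibliography}{99}

\bibitem{AO} {\bf S. Ahlgren, K. Ono}: {\it A Gaussian hypergeometric series evaluation and Ap\'ery number congruences}, J. Reine Angew. Math. 518, 187--212 (2000).

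\bibitem{AOP} {\bf S. Ahlgren, K. Ono, D. Penniston}: {\it Zeta functions of an infinite family of K3 surfaces}, Amer. J. Math. 124, 353--368 (2002).

\bibitem{Ax} {\bf J. Ax}: {\it Zeroes of polynomials over finite fields}, Amer. J. Math. 86, 255--261 (1964).

\bibitem{BD} {\bf B. Basso, L. Dixon}: {\it Gluing ladder Feynman diagrams into fishnets}, Phys. Rev. Lett. 119, 071601 (2017).

\bibitem{BB} {\bf P. Belkale, P. Brosnan}: {\it Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116, 147--188 (2003).

\bibitem{K3} {\bf F. Brown, O. Schnetz}: {\it A K3 in $\phi^4$}, Duke Math. J. 161, 1817--1862 (2012), arXiv:1006.4064.

\bibitem{BS} {\bf F. Brown, O. Schnetz}: {\it Modular forms in quantum field theory}, Commun. Number Theory Phys. 7, 293--325 (2013), arXiv:1304.5342.

\bibitem{BSY} {\bf F. Brown, O. Schnetz, K. Yeats}: {\it Properties of $c_2$ invariants of Feynman graphs}, Adv. Theor. Math. Phys. 18, 323--362 (2014).

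\bibitem{BY} {\bf F. Brown, K. Yeats}: {\it Spanning forest polynomials and the transcendental weight of Feynman graphs}, Comm. Math. Phys. 301, 357--382 (2011).

\bibitem{Del} {\bf P. Deligne}: {\it Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp. 355 (1969).

\bibitem{Dor} {\bf D. Doryn}: {\it The $c_2$ invariant is invariant}, arXiv:1312.7271.

\bibitem{DHSS} {\bf J. Drummond, J. Henn, V. Smirnov, E. Sokatchev}: {\it Magic identities for conformal four-point integrals}, JHEP 01, 064 (2007).

\bibitem{HOS} {\bf Y. Huang, K. Ono, H. Saad}: {\it Counting matrix points on certain varieties over finite fields}, arXiv:2302.04830.

\bibitem{Logan} {\bf A. Logan}: {\it New realizations of modular forms in Calabi-Yau threefolds arising from $\phi^4$ theory}, J. Number Theory 184, 342--383 (2018), arXiv:1604.04918.

\bibitem{NT} {\bf J. Newton, J. Thorne}: {\it Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. IH\'ES 134, 117--152 (2021).

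\bibitem{Ono} {\bf K. Ono}: {\it Values of Gaussian hypergeometric series}, Trans. Amer. Math. Soc. 350, 1205--1223 (1998).

\bibitem{SFq} {\bf O. Schnetz}: {\it Quantum field theory over $\F_q$}, Electron. J. Combin. 18, P102 (2011).

\bibitem{GF} {\bf O. Schnetz}: {\it Graphical functions and single-valued multiple polylogarithms}, Commun. Number Theory Phys. 8, 589--675 (2014).

\bibitem{Geo} {\bf O. Schnetz}: {\it Geometries in perturbative quantum field theory}, Commun. Number Theory Phys. 15, 743--791 (2021), arXiv:1905.08083.

\bibitem{SY} {\bf O. Schnetz, K. Yeats}: {\it $c_2$ invariants of hourglass chains via quadratic denominator reduction}, SIGMA 17, 100 (2021), arXiv:2102.12383.

\end{thebibliography}
\end{document}
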